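\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pn}{\mathcal{P}_n}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Norms of the iterates of $B$]{The norms of the iterates of the backward shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the norm on $H^4$ of every iterate $B^n$ of the backward shift, together with all its extremal functions, in terms of an explicit system of $2n$ equations. For $n=1$ the system reduces to $K^2=K+1$ and gives the theorem of Bampouras and Llinares. We also prove that, for every $1<p<\infty$,
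\[
\|B^n\|_{H^p}=\frac{1}{\sin\frac{\pi}{p}}\left(1-\frac{\pi^4}{2}\left(\frac{4(p-1)}{p^2\sin^2\frac{\pi}{p}}-1\right)\frac{1+o(1)}{\log^2 n}\right),\quad n\to\infty.
\]
\end{abstract}

\maketitle

\section{Introduction}

Let $H^p$ be the Hardy space of the unit disc $\D$. We regard it as a subspace of $L^p(\T,m)$, where $m$ is normalized arc length on the unit circle, and we write $\|\cdot\|_p$ for the norms of both functions and operators. The backward shift is given by
\[
Bf(z):=\frac{f(z)-f(0)}{z}.
\]
Let $\Pn$ be the space of polynomials of degree less than $n$. If $Q\in\Pn$ is the Taylor polynomial of $f$, then $f=Q+z^nB^nf$. Thus $\|B^n\|_p$ is the best constant in the estimate $\|f-Q\|_p\le C\|f\|_p$ for the Taylor remainder.

Apart from the trivial case $p=2$, three values of $\|B\|_p$ are known in closed form. Ferguson \cite{Fe} found that $\|B\|_\infty=2$, and Brevig and Seip \cite{BS} that $\|B\|_1=2/\sqrt3$. Bampouras and Llinares \cite{BL} proved that
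\begin{equation}\label{eqn:BL}
\|B\|_4^4=\varphi:=\frac{1+\sqrt5}{2},
\end{equation}
and that the extremal functions (the non-zero functions at which the norm is attained) are the multiples of $I-1/\sqrt{2\varphi}$, with $I$ inner and $I(0)=\sqrt{\varphi/2}$. More recently, Andersson, Bampouras and Llinares \cite{ABL} showed that $B$ attains its norm for every finite $p$, and described the extremal functions by means of an obstacle problem.

Less is known about the iterates. If $P_+$ is the Riesz projection, then $B^nf=B^{n+1}(zf)=P_+(\overline z^nf)$. As observed in \cite[Section 4]{BL} and \cite[Proposition A]{ABL}, the sequence $\|B^n\|_p$ is therefore non-decreasing, and for $1<p<\infty$ it converges to $\|P_+\|_p$. This limit is $1/\sin\frac\pi p$, by the work of Gohberg and Krupnik \cite{GK} and of Hollenbeck and Verbitsky \cite{HV1}. In particular $\varphi\le\|B^n\|_4^4\le4$. The exponents for which $B^n\colon H^p\to H^q$ is contractive are also found in \cite{ABL}. We know of no description of $\|B^n\|_4$ for any $n\ge2$, and of no result on the rate of convergence.

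Our first aim is to extend the theorem of \cite{BL} to all the iterates. Fix $n\geq 1$ and set $P^*(z)=z^{n-1}\overline{P(1/\overline z)}$ for $P\in\Pn$. We call a quadruple $(K,P,Q,I)$ \emph{admissible} if
\begin{itemize}
\item $K>1$;
\item $P,Q\in\Pn$, $Q\not\equiv0$, and $P/Q$ has no pole at the origin;
\item $I$ is an inner function that divides, in $H^\infty$, the polynomial
\[
\Delta=z^{n-1}PP^*-K^2(QQ^*)^2 .
\]
\end{itemize}
Unless $\Delta\equiv0$, there are only finitely many choices of $I$ up to a unimodular constant. With each admissible quadruple we associate the bounded function
\begin{equation}\label{eqn:U}
U(z)=I(z)\exp\left(\frac12\int_\T\frac{\xi+z}{\xi-z}\log\big(K|Q(\xi)|^2+|P(\xi)|\big)\,dm(\xi)\right).
\end{equation}

\begin{theo}\label{thm:H4}
For every $n\ge1$, $\|B^n\|_4^4$ is the largest $K$ for which some admissible quadruple $(K,P,Q,I)$ satisfies
\begin{equation}\label{eqn:System}
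\widehat U(j)=K\widehat Q(j),\qquad \int_\T|U-Q|^2(U-Q)\,\overline z^j\,dm=0,\qquad 0\le j<n.
\end{equation}
The extremal functions are exactly the functions $f=(U-Q)/(K-1)$ given by the solutions with this value of $K$.

If $n\ge2$, then $\|B^n\|_4^4>\varphi$, and in these solutions $I$ is a Blaschke product of degree at most $2n-2$. Each extremal function is then continuous on $\overline\D$ and is determined by its first $n$ Taylor coefficients.
\end{theo}

For $n=1$ we may normalize $Q=1$. Then \eqref{eqn:System} rules out a constant $I$, so $\Delta=0$ and $U=\sqrt{2K}I$. The two equations become $I(0)=\sqrt{K/2}$ and $K^2=K+1$, which is the theorem of \cite{BL}. For $n\ge2$ we do not have a closed form for the solution. We can, however, find its behavior for large $n$ with the sharp constant, and this for every exponent.

\begin{theo}\label{thm:Asymptotic}
If $1<p<\infty$, then
\[
\lim_{n\to\infty}\Big(1-\sin\frac\pi p\,\|B^n\|_p\Big)\log^2n=\frac{\pi^4}{2}\left(\frac{4(p-1)}{p^2\sin^2\frac\pi p}-1\right),
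\]
and the limit is positive unless $p=2$. In particular,
\[
\|B^n\|_4^4=4-\frac{4\pi^4+o(1)}{\log^2n},\quad n\to\infty.
\]
\end{theo}

Corrections of order $1/\log^2n$ are familiar from the finite sections of the inequalities of Hilbert \cite{dBW} and Carleman \cite{dB}. As in de Bruijn's work \cite{dB}, the constant comes from the lifetime of a solution of a Riccati equation. Our upper bound perturbs the pointwise inequality of Hollenbeck and Verbitsky \cite{HV1,HV2}, and our lower bound modulates the classical test functions for $P_+$, the powers of $\frac{1+z}{1-z}$.

Theorem \ref{thm:H4} is proved in Section \ref{sec:H4}. The two halves of Theorem \ref{thm:Asymptotic} occupy Sections \ref{sec:Upper} and \ref{sec:Lower}. In Section \ref{sec:Remarks} we record some consequences, including an exact formula for the deficit in \eqref{eqn:BL} and its extension to matrix-valued functions.

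\section{The norm on $H^4$ and characterization of extremal functions}\label{sec:H4}

Fix $n\geq1$ and $K>1$. Given $f\in H^4$ with Taylor polynomial $Q\in\Pn$, put
\[
U=(K-1)f+Q,\qquad V=U-KQ=(K-1)z^nB^nf.
\]
This is a linear bijection between $H^4$ and the pairs $(U,Q)$ with $Q\in\Pn$ and $U\in KQ+z^nH^4$. The substitution is chosen to remove the cubic terms from the problem.

\begin{lemma}\label{lem:Identity}
We have $(K-1)^3\big(K\|f\|_4^4-\|B^nf\|_4^4\big)=\Psi(U,Q)$, where
\begin{multline}\label{eqn:Psi}
\Psi(U,Q)=\int_\T\big(|U|^2-2K|Q|^2\big)^2dm+4K\Re\int_\T|Q|^2\overline QV\,dm\\
+K(K^2-K-1)\|Q\|_4^4 .
\end{multline}
\end{lemma}

\begin{proof}
Since $(K-1)f=U-Q$ and $(K-1)(f-Q)=U-KQ$, expanding the fourth powers shows that $(K-1)^3(K|f|^4-|f-Q|^4)$ equals
\begin{multline*}
|U|^4-4K|U|^2|Q|^2-2K\Re\{(U\overline Q)^2\}\\
+4K(K+1)|Q|^2\Re\{U\overline Q\}-K(K^2+K+1)|Q|^4 .
\end{multline*}
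With $U\overline Q=V\overline Q+K|Q|^2$, this becomes
\[
\big(|U|^2-2K|Q|^2\big)^2+4K|Q|^2\Re\{V\overline Q\}+K(K^2-K-1)|Q|^4-2K\Re\{(V\overline Q)^2\}.
\]
The last term has mean zero, because $V\overline Q\in zH^4$.
\end{proof}

Let $\Psi_+$ be defined by \eqref{eqn:Psi} with $|U|^2-2K|Q|^2$ replaced by its positive part. Then $\Psi_+\le\Psi$, and $\Psi_+$ is convex in $U$. The next lemma shows that nothing is lost by this relaxation. Recall that $\|B^n\|_4^4\ge\varphi>1$.

\begin{lemma}\label{lem:Attaining}
Let $K=\|B^n\|_4^4$. Then $\Psi_+(U,Q)\ge0$ whenever $Q\not\equiv0$. The operator $B^n$ attains its norm on $H^4$, and every extremal function satisfies $Q\not\equiv0$ and $|U|^2\ge2K|Q|^2$ almost everywhere on $\T$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Identity}, $\Psi\ge0$. Take a pair $(U,Q)$ with $Q\not\equiv0$, and let $G\in H^4$ be the outer function with $|G|^2=\max\{|U|^2,2K|Q|^2\}$ on $\T$. Then $\|U/G\|_\infty\le1$. By Carath\'eodory's theorem, any finite number of initial Taylor coefficients of a function in the closed unit ball of $H^\infty$ are those of a finite Blaschke product (see the proof of \cite[Theorem I.2.1]{Ga}). Hence there is a finite Blaschke product $J$ such that $\widetilde U=JG$ has the same first $2n-1$ coefficients as $U$. The second integral in \eqref{eqn:Psi} involves only these coefficients, so
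\begin{equation}\label{eqn:Lift}
\Psi_+(U,Q)=\Psi(\widetilde U,Q)\ge0 .
\end{equation}

Now let $\|f_k\|_4=1$ and $\|B^nf_k\|_4^4\to K$. After passing to a subsequence, the corresponding pairs satisfy $U_k\to U$ weakly and $Q_k\to Q$ uniformly. Here $Q\not\equiv0$, since otherwise $\|B^nf_k\|_4=\|f_k-Q_k\|_4\to1$. Continuous convex functionals are weakly lower semicontinuous, so
\[
\Psi_+(U,Q)\le\liminf_{k\to\infty}\Psi_+(U_k,Q_k)\le\lim_{k\to\infty}\Psi(U_k,Q_k)=0 .
\]
By \eqref{eqn:Lift}, the pair $(\widetilde U,Q)$ corresponds to an extremal function.

Finally, an extremal function has $Q\not\equiv0$ because $K>1$. Then $0\le\Psi_+(U,Q)\le\Psi(U,Q)=0$, which forces $|U|^2\ge2K|Q|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H4}]
For any $K>1$ and any pair $(U,Q)$, define on $\T$
\[
\Lambda=z^{n-1}\Big(\big(|U|^2-2K|Q|^2\big)\overline U+K|Q|^2\overline Q\Big),\qquad W=|U|^2-K|Q|^2 .
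\]
The derivative of $\Psi(\cdot,Q)$ at $U$ in the direction $z^nh$, $h\in H^4$, is $4\Re\int_\T\Lambda zh\,dm$. All these derivatives vanish if and only if $\Lambda\in H^{4/3}$. Multiplying $\Lambda$ by $U=KQ+V$, we find
\begin{equation}\label{eqn:Key}
U\Lambda=z^{n-1}W^2+KQ(Q^*)^2\,\frac{V}{z^{n-1}} .
\end{equation}
If $W=|P|$ for some $P\in\Pn$, then $z^{n-1}W^2=PP^*$, and \eqref{eqn:Key} gives
\begin{equation}\label{eqn:Key2}
z^{n-1}U\Lambda=\Delta+KQ(Q^*)^2U .
\end{equation}
When $Q\not\equiv0$, we write $\ell<n$ for its order of vanishing at the origin, which is also that of $U$.

\emph{Extremal functions give solutions.} Let $K=\|B^n\|_4^4$ and let $f$ be extremal, so that $\Lambda\in H^{4/3}$. By \eqref{eqn:Key}, $z^{n-1}W^2\in z^\ell H^1$. Since $W^2$ is real, it is a trigonometric polynomial of degree at most $n-1-\ell$. The Fej\'er--Riesz theorem gives $W^2=|P|^2$ for some $P\in\Pn$ divisible by $z^\ell$. By Lemma \ref{lem:Attaining}, $W\geq K|Q|^2\geq 0$, and therefore
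\begin{equation}\label{eqn:Modulus}
|U|^2=K|Q|^2+|P|,\qquad |P|\ge K|Q|^2\quad\text{on }\T.
\end{equation}
Thus $U$ has the form \eqref{eqn:U}, and its inner factor divides $\Delta$ by \eqref{eqn:Key2}. The first group of equations in \eqref{eqn:System} holds by the definition of $U$. The second holds because $f$ has minimal norm in $f+\Pn$. Since extremal functions exist, the system has a solution with $K=\|B^n\|_4^4$.

\emph{Solutions give critical points.} Let an admissible quadruple satisfy \eqref{eqn:System}. Then $f=(U-Q)/(K-1)$ has Taylor polynomial $Q\not\equiv0$, and $W=|P|$. By \eqref{eqn:Key}, $U\Lambda\in z^\ell H^\infty$. By \eqref{eqn:Key2}, $z^{n-1}U\Lambda/I\in H^\infty$. As $I$ vanishes to order exactly $\ell$ at the origin, it follows that $U\Lambda/I\in H^\infty$. The function $U/I$ is outer and $\Lambda$ is bounded on $\T$, so $\Lambda\in H^\infty$ by Smirnov's theorem.

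Hence the derivative of $K\|\cdot\|_4^4-\|B^n\cdot\|_4^4$ at $f$ vanishes on $z^nH^4$. By the second group of equations it also vanishes on $\Pn$. Evaluating it at $f$ itself, we obtain $\|B^nf\|_4^4=K\|f\|_4^4$. Therefore $K\le\|B^n\|_4^4$, and $f$ is extremal if equality holds. This proves the first part of the theorem.

\emph{The case $n\ge2$.} Let $I_0$ be an automorphism of $\D$ with $I_0(0)=\sqrt{\varphi/2}$, and put $u=\sqrt{2\varphi}I_0$. Then $u-1$ is extremal for $B$. If $\|B^2\|_4^4$ were equal to $\varphi$, then $z(u-1)$ would be extremal for $B^2$, and so $\int_\T z|u-1|^2(u-1)\,dm=0$. But
\[
|u-1|^2(u-1)=(2\varphi+1-u)(u-1)-2\varphi+\overline u\quad\text{on }\T,
\]
so this integral equals $\overline{u'(0)}\ne0$. Hence $K=\|B^n\|_4^4>\varphi$ for all $n\ge2$.

Consider a solution with this $K$. It gives an extremal function, so \eqref{eqn:Modulus} holds. On $\T$ we have $\Delta=z^{2n-2}(|P|^2-K^2|Q|^4)$. If $\Delta\equiv0$, then $|U|^2=2K|Q|^2$ and $Kz^{n-1}|Q|^2\overline Q=\Lambda\in H^\infty$. Both integrals in \eqref{eqn:Psi} then vanish, and $\Psi(U,Q)=0$ gives $K=\varphi$, a contradiction. Thus $\overline z^{2n-2}\Delta$ is a non-zero real trigonometric polynomial of degree at most $2n-2$. By the symmetry of its zeros with respect to $\T$, $\Delta$ has at most $2n-2$ zeros in $\D$. This proves the claim about $I$.

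By \eqref{eqn:Modulus}, the rational function $Q^2/P$ has no poles on $\T$, and $|U|^2=|P|\,(1+K|Q^2/P|)$. The outer function with modulus $|P|$ is a polynomial, and the logarithm of the second factor is Lipschitz. So $U$, and with it $f$, is continuous on $\overline\D$.

Finally, suppose that two extremal functions give the pairs $(U,Q)$ and $(U_1,Q)$. Both $U$ and $U_1$ minimize the convex functional $\Psi_+(\cdot,Q)$. Hence, at almost every point of $\T$, the convex function $w\mapsto(|w|^2-2K|Q|^2)_+^2$ is affine on the segment $[U,U_1]$. Off the zeros of $\Delta$ we have $|U|^2>2K|Q|^2$, and this function is strictly convex near $U$. Therefore $U_1=U$.
\end{proof}

\section{Proof of the upper bound}\label{sec:Upper}

Theorem \ref{thm:Asymptotic} is trivial for $p=2$, so we fix $1<p<\infty$ with $p\ne2$. In this section and the next we write
\[
a=\frac p2,\quad\theta_0=\frac\pi p,\quad r_0=|\cos\theta_0|,\quad c=\cot\theta_0,\quad\sigma=\sgn c=\sgn(p-2),
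\]
and
\[
M=\frac1{\sin^p\theta_0},\qquad D=(p-1)c^2-(a-1)^2=\frac{p-1}{\sin^2\theta_0}-\frac{p^2}4 .
\]
We have $D>0$, because $\sin^2\pi x<\sin\pi x\le4x(1-x)$ for $x=1/p$. After taking $p$-th roots, Theorem \ref{thm:Asymptotic} is seen to be equivalent to
\begin{equation}\label{eqn:Goal}
\|B^n\|_p^p=M\left(1-\frac{\delta_0+o(1)}{\log^2n}\right),\qquad\delta_0:=\frac{\pi^4D}{a}.
\end{equation}

Let $\theta_*=\min\{\pi,\pi/a\}$, and let $v$ be the $2\pi$-periodic function with $v(\theta)=\cos(a\min\{|\theta|,\theta_*\})$ for $|\theta|\le\pi$. Put $b=2cr_0^{-a}$, $w_0=r_0e^{i\theta_0}$ and
\[
E(w)=M|1-\sigma w|^p-1+b\,r^av(\theta),\qquad w=re^{i\theta}.
\]
The inequality $E\ge0$ is essentially that of Hollenbeck and Verbitsky \cite{HV1,HV2}; see also \cite{Me}. We give a proof because we need to know the zeros of $E$ and their non-degeneracy.

\begin{lemma}\label{lem:E}
We have $E\ge0$, with equality only at $w_0$ and $\overline{w_0}$. Moreover, as $s+it\to0$,
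\begin{equation}\label{eqn:Hessian}
E(w_0e^{s+it})=a\big(cs-(a-1)t\big)^2+aDt^2+O(|s+it|^3).
\end{equation}
\end{lemma}

\begin{proof}
We have $1-\sigma w_0e^u=-i\sin\theta_0\,e^{i\theta_0}\big(1-ic(e^u-1)\big)$. Hence, for small $u$,
\[
E(w_0e^u)=\big(1+2c\Im e^u+c^2|e^u-1|^2\big)^a-1-2c\Im e^{au},
\]
and \eqref{eqn:Hessian} follows by expansion.

The function $E$ is continuous and tends to $+\infty$ at infinity, and $E(0)=M-1>0=E(w_0)$. By symmetry, it suffices to show that a point of global minimum $w=re^{i\theta}$ with $r>0$ and $0\le\theta\le\pi$ must be $w_0$.

First, $\theta<\theta_*$. Indeed, if $p>2$, then $\partial_\theta E>0$ for $\theta_*\le\theta<\pi$. If $p<2$, then the left derivative of $E$ with respect to $\theta$ at $\pi$ is $-abr^a\sin a\pi>0$. So $w$ is a critical point. With $R=|1-\sigma w|$, this means that $R\ne0$ and $2MR^p=|b|w^{a-1}(1-\sigma w)$. Equivalently,
\begin{equation}\label{eqn:Critical}
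w^{a-1}(1-\sigma w)>0\qquad\text{and}\qquad N(w):=\frac{R^{p-1}}{r^{a-1}}=\frac{|b|}{2M}.
\end{equation}

If $\theta=0$, then $R=1-\sigma r>0$ and $0\le\partial_\theta^2E=\sigma a|b|r^a(1/R-a)$. So $w$ lies on the real interval
\[
\Gamma_1=\{r: r\ge|1-1/a|,\ \sigma r<1\}.
\]
On this interval $\sigma N=\sigma(1-\sigma r)^{p-1}r^{1-a}$ is strictly decreasing in $r$.

If $\theta>0$, the first condition in \eqref{eqn:Critical} places $w$ on the arc $\Gamma_2$ given by
\[
r=\sigma\,\frac{\sin((a-1)\theta)}{\sin a\theta},\qquad R=\frac{\sin\theta}{\sin a\theta},\qquad0<\theta<\theta_* .
\]
This arc starts at the endpoint $|1-1/a|$ of $\Gamma_1$. For $0<|x|<\pi$ we have $\cot x=1/x-\sum_{k\ge1}\beta_kx^{2k-1}$ with all $\beta_k>0$. Hence, along $\Gamma_2$,
\begin{align*}
\frac{d}{d\theta}\log N&=(2a-1)\cot\theta-a^2\cot a\theta-(a-1)^2\cot((a-1)\theta)\\
&=\sum_{k\ge1}\beta_k\big(a^{2k+1}+(a-1)^{2k+1}-(2a-1)\big)\theta^{2k-1}.
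\end{align*}
If $a>1$, all the coefficients are positive, because $a^{2k+1}>a^2>2a-1$. If $\frac12<a<1$, they are all negative, because
\[
a^{2k+1}-(1-a)^{2k+1}=(2a-1)\sum_{j=0}^{2k}a^j(1-a)^{2k-j}<2a-1 .
\]
So $\sigma N$ is strictly increasing in $\theta$ on $\Gamma_2$, and $N$ is injective on $\Gamma_1\cup\Gamma_2$. Since $w_0\in\Gamma_2$ also satisfies \eqref{eqn:Critical}, we conclude that $w=w_0$.
\end{proof}

We now perturb the last term of $E$ by a factor that varies on a logarithmic scale. Fix $0<\delta<\delta_0$. Choose $0<k<\pi$ with $\pi^2k^2D/a>\delta$, and $\eta>0$ with $k(1+2\eta)<\pi$. Let $\lambda\in C_c^\infty(\R)$ be a real function with
\[
\lambda(x)=\frac{\pi kD}{a}\tan\Big(k\Big(x-\frac12\Big)\Big),\qquad-\eta\le x\le1+\eta .
\]
Then
\begin{equation}\label{eqn:Riccati}
\pi\lambda'-\frac aD\lambda^2=\frac{\pi^2k^2D}a>\delta\quad\text{on }[-\eta,1+\eta].
\end{equation}
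Let $v_1$ be an even $2\pi$-periodic real function with $v_1(\theta)=-\theta\sin a\theta$ for $|\theta|\le\theta_*$. If $p>2$, we take it to be smooth. Fix a constant $C_0\ge\|\lambda''\|_\infty+a(2\|\lambda''\|_\infty+\|\lambda'''\|_\infty)\|v_1\|_\infty$. For $0<\tau<1$, define $\Phi(0)=0$ and
\[
\Phi(\zeta)=2r_0^{-a}|\zeta|^a\Big(\big(c-\tau\lambda(x)\big)v(\theta)-a\tau^2\lambda'(x)v_1(\theta)-C_0\tau^3\Big),
\]
where $\theta=\arg\zeta$ and $x=\tau\log|\zeta|^a$. Constants below may depend on these choices, but not on $\tau$.

\begin{lemma}\label{lem:Super}
If $\tau$ is small enough, then $\Phi$ is continuous and superharmonic in $\C$.
\end{lemma}

\begin{proof}
Continuity is clear, so the origin is removable and we may work in $\C\setminus\{0\}$. There the distributional Laplacian of $\Phi$ is $2r_0^{-a}|\zeta|^{a-2}$ times
\begin{multline*}
(c-\tau\lambda)(v''+a^2v)-a\tau^2\lambda'\,(v_1''+a^2v_1+2av)\\
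-a^2\tau^3\big(C_0+\lambda''v+2a\lambda''v_1+a\tau\lambda'''v_1\big).
\end{multline*}
The last term is non-positive by the choice of $C_0$. On $\R/2\pi\Z$ we have $v''+a^2v=-\sigma\nu$ for a positive measure $\nu$. Namely, $\nu$ is $a^2d\theta$ restricted to $\theta_*\le|\theta|\le\pi$ if $p>2$, and it is a point mass $2a\sin a\pi$ at $\pi$ if $p<2$. The distribution $v_1''+a^2v_1+2av$ vanishes for $|\theta|<\theta_*$. It is a bounded function if $p>2$ and a point mass at $\pi$ if $p<2$, so in both cases it is dominated by $C\nu$. The sum of the first two terms is thus at most $(-|c|+C\tau)\nu$, which is non-positive for small $\tau$.
\end{proof}

\begin{theo}\label{thm:Upper}
For every $0<\delta<\delta_0$ there are $\eta,C>0$ such that, for all large $n$,
\[
\|B^n\|_p^p\le M\Big(1-\frac\delta{\log^2n}\Big)+Cn^{-\eta}.
\]
\end{theo}

\begin{proof}
Take $\tau=1/\log n$. For non-zero complex numbers $g$ and $h$, put $w=h/\overline g=re^{i\theta}$ and $x=\tau\log|gh|^a$. Then
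\begin{equation}\label{eqn:Pointwise}
(1-\delta\tau^2)M|g-\sigma\overline h|^p-|g|^p+\Phi(gh)=|g|^pE_\tau(w,x),
\end{equation}
where
\begin{multline*}
E_\tau(w,x)=E(w)-\delta\tau^2M|1-\sigma w|^p\\
-2(r/r_0)^a\big(\tau\lambda(x)v(\theta)+a\tau^2\lambda'(x)v_1(\theta)+C_0\tau^3\big).
\end{multline*}
We claim that, for small $\tau$, the inequality $E_\tau(w,x)<0$ implies
\begin{equation}\label{eqn:Bad}
|w|\ge r_0/2,\qquad E_\tau(w,x)\ge-1,\qquad x\notin[-\eta,1+\eta].
\end{equation}

Suppose that $E_\tau(w,x)<0$ and, by symmetry, that $\Im w\ge0$. Since $|E_\tau-E|\le C\tau(1+|w|^p)$ and $E(w)/|w|^p\to M$ at infinity, Lemma \ref{lem:E} shows that $w$ lies in any prescribed neighborhood of $w_0$ once $\tau$ is small. This gives the first two assertions. Write $w=w_0e^{s+it}$. Then $v(\theta)=-\sin at$, so $|E_\tau-E|\le C(\tau|t|+\tau^2)$. The quadratic form in \eqref{eqn:Hessian} is positive definite, and hence $|s+it|=O(\tau)$. Using $2av_1(\theta_0)=-\pi$ and $M|1-\sigma w_0|^p=1$, we get
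\begin{align*}
0>E_\tau(w,x)&\ge aDt^2+2a\tau\lambda(x)t+\pi\tau^2\lambda'(x)-\delta\tau^2-C\tau^3\\
&\ge\tau^2\Big(\pi\lambda'(x)-\frac aD\lambda(x)^2-\delta-C\tau\Big).
\end{align*}
The third assertion now follows from \eqref{eqn:Riccati}.

Let $f$ be a polynomial with $\|f\|_p=1$. On $\T$ we can write $\overline z^nf=g-\sigma\overline h$, where $g=B^nf$ and $h$ is a polynomial with $h(0)=0$. The modulus of $h$ is that of the Taylor polynomial $Q\in\Pn$ of $f$, so H\"older's inequality gives
\[
\|h\|_\infty\le\|1+z+\dots+z^{n-1}\|_{p/(p-1)}\le Cn^{1/p}.
\]
Consider a point of $\T$ at which the left-hand side of \eqref{eqn:Pointwise} is negative. There $gh\ne0$, because $(1-\delta\tau^2)M>1$, and so \eqref{eqn:Bad} applies. We have $|gh|^a=|h|^p/|w|^a\le Cn$, whence $x\le1+\eta$ for large $n$. Therefore $x<-\eta$, and $|g|^p=|gh|^a/|w|^a\le Cn^{-\eta}$. It follows that
\[
|g|^p\le(1-\delta\tau^2)M|f|^p+\Phi(gh)+Cn^{-\eta}\quad\text{everywhere on }\T.
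\]
By Lemma \ref{lem:Super}, $\int_\T\Phi(gh)\,dm\le\Phi(g(0)h(0))=0$. Integrating and using the density of the polynomials completes the proof.
\end{proof}

\section{Proof of the lower bound}\label{sec:Lower}

If $F$ is a trigonometric polynomial of degree at most $n$, then $z^nF\in H^p$ and $B^n(z^nF)=P_+F$. Thus the next result and Theorem \ref{thm:Upper} give \eqref{eqn:Goal}, and with it Theorem \ref{thm:Asymptotic}.

\begin{theo}\label{thm:Lower}
Let $\delta>\delta_0$. For all large $n$ there is a trigonometric polynomial $F\not\equiv0$ of degree at most $n$ such that
\[
\|P_+F\|_p^p\ge M\Big(1-\frac\delta{\log^2n}\Big)\|F\|_p^p .
\]
\end{theo}

\begin{proof}
Fix a smooth function $\rho\ge0$, not identically zero, supported in an interval $[2\eta,1-2\eta]$ with $\eta>0$. Put $\alpha=\rho^8$ and $\varepsilon=\pi/(2\log n)$. Constants may depend on $\rho$ and $p$, but not on $n$. For $\psi\in\{\alpha,\alpha'\}$, consider the entire function
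\[
A_\psi(\omega)=\frac1{\sqrt{2\pi}}\int_\R\psi(\varepsilon t)e^{-(t-\omega)^2/2}\,dt .
\]
The moments of orders $0$, $1$ and $2$ of $e^{-(t-i)^2/2}/\sqrt{2\pi}$ are $1$, $i$ and $0$. By Taylor's formula,
\begin{equation}\label{eqn:Gauss1}
A_\psi(s+i)=\psi(\varepsilon s)+i\varepsilon\psi'(\varepsilon s)+O(\varepsilon^3)
\end{equation}
uniformly for $s\in\R$. If $d(s)$ is the distance from $s$ to $[2\eta/\varepsilon,(1-2\eta)/\varepsilon]$, we also have
\begin{equation}\label{eqn:Gauss2}
|A_\psi(\omega)|+|A_\psi'(\omega)|\le Ce^{-d(\Re\omega)^2/4},\qquad|\Im\omega|\le1 .
\end{equation}
The function $\omega(z)=\frac2\pi\log\frac{1+z}{1-z}$ maps $\D$ onto the strip $|\Im\omega|<1$. We define
\[
g=e^{\theta_0\omega/2}A_\alpha(\omega),\qquad h=r_0e^{\theta_0\omega/2}\widetilde A(\omega),\qquad\text{where }\widetilde A=A_\alpha+\frac{p-2}c\,\varepsilon A_{\alpha'} .
\]
These are bounded analytic functions in $\D$ with real Taylor coefficients.

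\emph{The norms.} On the upper half of $\T$ we have $\omega=s+i$ and $dm=ds/(4\cosh\frac{\pi s}2)$. There
\[
|g|^p=e^{\pi s/2}|A_\alpha|^p,\qquad M|g-\sigma\overline h|^p=e^{\pi s/2}\Big|A_\alpha-ic\Big(A_\alpha-\overline{\widetilde A}\Big)\Big|^p .
\]
The lower half contributes the same amount, so the total weight is $ds/(1+e^{-\pi s})$. It equals $(1+O(\varepsilon^3))\,ds$ when $\eta\le\varepsilon s\le1-\eta$, and the remaining $s$ contribute $O(\varepsilon^3)$ by \eqref{eqn:Gauss2}. Hence \eqref{eqn:Gauss1} yields
\begin{align*}
\varepsilon\|g\|_p^p&=\int_0^1|\alpha+i\varepsilon\alpha'|^p\,dx+O(\varepsilon^3),\\
\varepsilon M\|g-\sigma\overline h\|_p^p&=\int_0^1\big|\alpha+\big(2c+i(p-1)\big)\varepsilon\alpha'+(p-2)\varepsilon^2\alpha''\big|^p\,dx+O(\varepsilon^3).
\end{align*}

Let $X=\int_0^1\alpha^p\,dx$ and $Y=\int_{\{\alpha>0\}}\alpha^{p-2}(\alpha')^2\,dx$. For fixed real $u_1,u_2,u_3$ we claim that
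\begin{multline}\label{eqn:Expansion}
\int_0^1\big|\alpha+(u_1+iu_2)\varepsilon\alpha'+u_3\varepsilon^2\alpha''\big|^p\,dx\\
=X+\frac p2\big((p-1)u_1^2+u_2^2-2(p-1)u_3\big)Y\varepsilon^2+O(\varepsilon^3).
\end{multline}
The integrand vanishes where $\rho=0$. Elsewhere it equals $\rho^{8p}|1+w|^p$ with $|w|\le C\varepsilon\rho^{-2}$. For all $w\in\C$,
\[
|1+w|^p=1+p\Re w+\frac p2\big((p-1)(\Re w)^2+(\Im w)^2\big)+O(|w|^3+|w|^{p+3}).
\]
Since $8p\ge2(p+3)$, the terms beyond second order in $\varepsilon$ are uniformly $O(\varepsilon^3)$. Also $\alpha^p\in C_c^2(0,1)$, so $\int\alpha^{p-1}\alpha'=0$ and $\int\alpha^{p-1}\alpha''=-(p-1)Y$. This proves \eqref{eqn:Expansion}.

The factor $(p-1)u_1^2+u_2^2-2(p-1)u_3$ equals $1$ for the first of our two integrals and $1+4D$ for the second. With $y=\alpha^{p/2}=\rho^{4p}$, we obtain
\begin{equation}\label{eqn:Ratio}
\frac{\|g\|_p^p}{M\|g-\sigma\overline h\|_p^p}=1-2pD\frac YX\varepsilon^2+O(\varepsilon^3)
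=1-\frac{\delta_0}{\log^2n}\cdot\frac{\int_0^1(y')^2}{\pi^2\int_0^1y^2}+O(\varepsilon^3).
\end{equation}

\emph{Truncation.} We have $|\omega'(z)|=\frac4\pi|\cosh\frac{\pi\omega}4|^2\le Cn^{1-2\eta}e^{\pi d(\Re\omega)/2}$. By \eqref{eqn:Gauss2}, $g'$ and $h'$ are bounded in $\D$, and
\[
\|g'\|_p^p+\|h'\|_p^p\le Cn^{p(1-2\eta)}\int_\R e^{p\pi d(s)/2-pd(s)^2/4}\,ds\le Cn^{p(1-\eta)}.
\]
Let $S_j$ be the operator that takes the Taylor polynomial of degree $j$. These operators are uniformly bounded on $H^p$ by the theorem of M.~Riesz, and
\[
g-S_ng=\sum_{j>n}\frac{(S_j-S_n)(zg')}{j(j+1)} .
\]
Hence $\|g-S_ng\|_p=O(n^{-\eta})$, and the same holds for $h$. Moreover $h(0)=O(n^{-\eta})$ by \eqref{eqn:Gauss2}. The trigonometric polynomial
\[
F=S_ng-\sigma\,\overline{\big(S_nh-h(0)\big)}
\]
has degree at most $n$, and $P_+F=S_ng$. Both norms in \eqref{eqn:Ratio} are of order $\varepsilon^{-1/p}$, so $\|P_+F\|_p^p/(M\|F\|_p^p)$ also has the expansion \eqref{eqn:Ratio}.

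\emph{Choice of $\rho$.} Let $\chi$ be a smooth function with $0\le\chi\le1$ and $|\chi'|\le2/\eta$, supported in $[2\eta,1-2\eta]$ and equal to $1$ on $[3\eta,1-3\eta]$. Take $\rho(x)=\chi(x)(\sin\pi x)^{1/(4p)}$, so that $y=\chi^{4p}\sin\pi x$. Then $y'$ is bounded independently of $\eta$, and $\int(y')^2/\int y^2\to\pi^2$ as $\eta\to0$. It remains to fix $\eta$ so small that this quotient is less than $\pi^2\delta/\delta_0$.
\end{proof}

\section{Concluding remarks}\label{sec:Remarks}

For $n=1$ the second integral in \eqref{eqn:Psi} vanishes. Taking $K=\varphi$ in Lemma \ref{lem:Identity}, we find that the inequality of \cite{BL} comes from an identity: for all $f\in H^4$,
\begin{equation}\label{eqn:Deficit}
\varphi\|f\|_4^4-\|Bf\|_4^4=\frac1\varphi\int_\T\Big(|f+\varphi f(0)|^2-2\varphi^3|f(0)|^2\Big)^2dm .
\end{equation}
This argument does not need commutativity, so the same constant works for matrices of every size.

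\begin{coro}
Let $f$ be a matrix with entries in $H^4$, and put $\|f\|_4^4=\int_\T\tr(f^*f)^2\,dm$, where $*$ now denotes the adjoint. Then $\|Bf\|_4^4\le\varphi\|f\|_4^4$.
\end{coro}

\begin{proof}
Let $Q=f(0)$ and $A=f+\varphi Q$. For real $t$, the trace of $((A-tQ)^*(A-tQ))^2$ is
\begin{multline*}
\tr(A^*A)^2-4t\Re\tr(A^*AA^*Q)+2t^2\tr(A^*AQ^*Q+AA^*QQ^*)\\
+2t^2\Re\tr(Q^*A)^2-4t^3\Re\tr(Q^*QQ^*A)+t^4\tr(Q^*Q)^2 .
\end{multline*}
The second line is harmonic in $\D$, so its mean is obtained by replacing $A$ with $A(0)=\varphi^2Q$. Taking $t=\varphi$ for $f$ and $t=\varphi^2$ for $f-Q$, we find that $\varphi\|f\|_4^4-\|Bf\|_4^4$ equals
\[
\frac1{2\varphi}\int_\T\Big(\tr(A^*A-2\varphi^3Q^*Q)^2+\tr(AA^*-2\varphi^3QQ^*)^2\Big)\,dm\ge0 .\qedhere
\]
\end{proof}

Our second remark concerns the Riesz projection. The test functions in Theorem \ref{thm:Lower} are trigonometric polynomials, and $\|B^n\|_p$ is non-decreasing in $n$. This gives the following.

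\begin{coro}
Let $1<p<\infty$, $p\ne2$. Then $\|B^n\|_p<1/\sin\frac\pi p$ for every $n$. Moreover, Theorem \ref{thm:Asymptotic} remains true if $\|B^n\|_p$ is replaced by the $L^p$ norm of the restriction of $P_+$ to the trigonometric polynomials of degree at most $n$.
\end{coro}

We do not know whether $\|B^n\|_4$ is strictly increasing beyond the first step. Also, Section \ref{sec:Upper} relies on superharmonic functions, so it does not give the constructive proof of the Hollenbeck--Verbitsky theorem that is asked for in \cite[Section 4]{BL}.

\end{document}
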